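\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exintro}[thmintro]{Example}

\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\FF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
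\newcommand{\R}{\mathcal R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bM}{\mathbf M}

\begin{document}

\title[Generic cohomology outside the stable range]{Generic cohomology of general linear groups outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an infinite perfect field $k$ of characteristic $p$, Djament and Touz\'e identified the generic cohomology of $\GL_n$ with the cohomology of the discrete group $\GL_n(k)$ when $n$ is large, and they asked about small $n$. For $k$ of transcendence degree one over $\Fp$, we prove that the two cohomologies agree for every $n$, in every degree, and for every finite-dimensional rational representation. The proof goes through a stack of shtukas with moving determinant. For all infinite perfect fields and all split reductive groups, we prove that generic cohomology is a direct summand of discrete cohomology.
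\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split reductive group over $\Fp$ and let $k$ be a perfect field of characteristic $p$. Extensions between finite-dimensional rational representations $V$ and $W$ can be taken among rational representations, where we write $\underline{\Ext}$, or among all representations of the discrete group $G(k)$. Let $V^{[r]}$ be the pullback of $V$ by the $r$-th power of Frobenius. As Frobenius is an automorphism of $G(k)$, there is a \emph{comparison map}
\[\Phi:\ \Ext^*_\gen(V,W):=\colim_r\underline{\Ext}^*_G(V^{[r]},W^{[r]})\longrightarrow\Ext^*_{G(k)}(V,W).\]
Its source is finite-dimensional in each degree and commutes with extensions of $k$. Its target has no evident reason to share either property.

Cline, Parshall, Scott and van der Kallen \cite{CPSvdK} proved that $\Phi$ is bijective in a given degree when $k$ is a sufficiently large finite field. This settles the infinite algebraic extensions of $\Fp$ as well. Their proof needs the transfer to a Borel subgroup, which is no longer available once $k$ contains a transcendental element. Djament and Touz\'e \cite[Section 11.4]{DT} reached all infinite perfect fields by means of functor homology. They showed that $\Phi$ is bijective for $\GL_n$ and polynomial representations, provided that $n$ is large compared with the cohomological degree and with the degree of the representations.

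In \cite[Section 1.2]{DT} they raise the problem of small $n$. The methods of stable homology do not apply to it. The work on the unstable homology of $\GL_n(k)$ in \cite{GKRW,Mirzaii} concerns constant coefficients and degrees bounded linearly in $n$, and the unstable comparison of functor categories in \cite{Janowicz} is over finite fields. In this article we solve the problem for all perfect fields of transcendence degree one, and we prove the injectivity of $\Phi$ over every infinite perfect field.

\subsection{The main results}

Our main theorem has no restriction on the rank, the degree or the characteristic.

\begin{thmintro}[The unstable comparison theorem]\label{thm-main}
Let $k$ be a perfect field of transcendence degree one over $\Fp$. For all $n\ge1$ and all finite-dimensional rational representations $V$ and $W$ of $\GL_n$ over $k$, the comparison map is an isomorphism in all degrees:
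\[\Ext^*_\gen(V,W)\simeq\Ext^*_{\GL_n(k)}(V,W).\]
\end{thmintro}

The theorem applies to the perfect closure of $\Fp(t)$, whose only finite subfield is $\Fp$, to the algebraic closure of $\Fp(t)$, and to every field between the two. Let $\mathrm{St}_n(k)$ denote the Steinberg module.

\begin{corintro}\label{cor-main}
Let $k$ be as in theorem \ref{thm-main} and let $n\ge2$.
\begin{enumerate}
\item We have $H_*(\GL_n(k),\mathrm{St}_n(k)\otimes V)=0$ for every finite-dimensional rational representation $V$.
\item If every element of $k$ is an $n$-th power, theorem \ref{thm-main} also holds for $\SL_n$.
\end{enumerate}
\end{corintro}

\begin{exintro}
Let $k=\overline{\Fp(t)}$. Together with \cite{CPSvdK}, the corollary shows that restriction
\[H^*(\SL_n(k),V)\to H^*(\SL_n(\overline{\mathbb F}_p),V)\]
is bijective for every finite-dimensional rational $V$. This is a rigidity statement of the kind predicted by the Friedlander--Milnor conjecture, but in the defining characteristic and with twisted coefficients.
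\end{exintro}

Half of theorem \ref{thm-main} holds in complete generality.

\begin{thmintro}\label{thm-split}
Let $k$ be any infinite perfect field of characteristic $p$, and let $B$ be a Borel subgroup of a split reductive group $G$. For all finite-dimensional rational representations $V$ and $W$, the composite
\[\Ext^*_\gen(V,W)\xrightarrow{\ \Phi\ }\Ext^*_{G(k)}(V,W)\to\Ext^*_{B(k)}(V,W)\]
is an isomorphism. In particular $\Phi$ is naturally split injective.
\end{thmintro}

We do not prove that $\Phi$ is surjective for fields of transcendence degree at least two, nor for groups of other types. These cases remain open.

The main difficulty in theorem \ref{thm-main} comes from non-constant coefficients. We overcome it with a result on $S$-arithmetic groups, theorem \ref{thm-congr}. Let $\Gamma=\SL_n(A)$, where $A$ is the ring of $S$-integers of a function field of genus $g$, and let $i\le |S|-2-g(n^2+1)$. Take a class of degree $i$ which vanishes near the cusps and whose coefficients come from a large residue field. The theorem says that, after pullback by a power of Frobenius, this class is a sum of products of congruence classes with classes having constant coefficients.

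\subsection{The method and its sources}

We realize the cohomology of $\Gamma$ as that of the fibre $\det\phi=1$ in a stack of pairs $(E,\phi)$. Here $E$ is a vector bundle on the curve and $\phi$ is a Frobenius-linear endomorphism with constrained poles along $S$. By proper base change, a compactly supported class spreads out to the neighbouring fibres. A codimension estimate then shows that it depends polynomially on $\phi$. Such classes lie in representations of a loop group, and these representations turn out to be trivial.

The stack is a variant of Drinfeld's moduli of elliptic sheaves, in the version with several poles due to Stuhler \cite{Stuhler}. The description of its special fibre is an instance of the uniformization of shtukas \cite{BlumStuhler,HartlXu}. The codimension estimate is modelled on Laumon's bound for the global nilpotent cone \cite{Laumon}, and the use of loop groups follows Teleman \cite{Teleman}. Constant coefficients are handled by summing Hecke operators over a linear system, which is the idea behind the zeta functions of Godement and Jacquet \cite{GJ}. We treat the cusps in the manner of Quillen \cite{Grayson}; see also \cite{BV}. Theorem \ref{thm-split} refines the weight arguments of \cite{CPSvdK} and \cite{NS}.

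\subsection{Organization of the paper}

Section \ref{sec-par} proves theorem \ref{thm-split} and sets up an induction on $n$. Section \ref{sec-const} deals with constant coefficients. Sections \ref{sec-model} and \ref{sec-sht} contain the geometric constructions, from which theorem \ref{thm-congr} is deduced in section \ref{sec-congr}. Theorem \ref{thm-main} and corollary \ref{cor-main} are proved in section \ref{sec-proof}.

\subsection{Some general notations and terminology}
\begin{itemize}
\item We write $\FF=\overline{\mathbb F}_p$. The map raising matrix entries to the power $p$ is $F$.
\item The letter $K$ denotes the function field of a smooth projective geometrically connected curve $C$ of genus $g$ over $\mathbb F_q\subset\FF$. A place $v$ has completion $K_v$, valuation ring $O_v\subset K_v$, uniformizer $\pi$ and residue field $\kappa_v$.
\item The \emph{gaps} of a vector bundle are the differences between its consecutive Harder--Narasimhan slopes. Bundles with given rank and degree and with bounded gaps form a quasi-compact stack, with finitely many $\mathbb F_q$-points.
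\item Posets are identified with their nerves, and $H^*_\Gamma$ is equivariant cohomology.
\item For a field $L$ and $n\ge2$, the Tits building $\T(L)$ is the poset of proper nonzero subspaces of $L^n$. If $\Gamma\subset\GL_n(L)$, a class of $H^*(\Gamma,M)$ is \emph{cuspidal} if it vanishes in $H^*_\Gamma(\T(L),M)$.
\end{itemize}

\section{Generic cohomology of parabolic subgroups}\label{sec-par}

In this section $k$ is any infinite perfect field of characteristic $p$. We prove theorem \ref{thm-split}, and we reduce theorem \ref{thm-main} to the vanishing of cuspidal classes.

\subsection{Recollections}

Let $H$ be a connected affine algebraic group over $\Fp$. A finite-dimensional representation $V$ of $H(k)$ is \emph{perfectly rational} if $V^{[r]}$ is rational for some $r$. The space $H^*_\gen(H,V)$ and the map $\Phi$ make sense for such $V$. We call $H$ \emph{good} if $\Phi:H^*_\gen(H,V)\to H^*(H(k),V)$ is bijective for all perfectly rational $V$. By the five lemma and by twisting, it suffices to check this for simple rational $V$.

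We use the following facts, see \cite[II.4]{Jantzen} and \cite[Thm 6.6]{CPSvdK}.
\begin{enumerate}
\item[(G1)] If $P$ is a parabolic subgroup of a split reductive group $G$, then $H^*_\gen(G,V)\simeq H^*_\gen(P,V)$ by restriction. These spaces are finite-dimensional in each degree, and they vanish in positive degrees for $V=k$.
\item[(G2)] Let $V$ be a finite-dimensional rational representation of $\SL_n$ over $\Fp$, and fix $j$. For every sufficiently large finite field $\kappa\subset\FF$, the comparison map $H^j_\gen(\SL_n,V)\otimes\FF\to H^j(\SL_n(\kappa),V\otimes\FF)$ is bijective.
\end{enumerate}

For $\lambda\in\mathbb Z[1/p]$, let $k_\lambda$ be the character $t\mapsto t^\lambda$ of $k^\times$. If $\lambda\ne0$ it is nontrivial, so it has no cohomology. Moreover $k^\times$ is uniquely $p$-divisible, hence $\Fp$-acyclic. Thus $\GL_1$ is good. By (G1) and the K\"unneth formula, a product of good split reductive groups is good.

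\subsection{A weight lemma}

Let $R=k\otimes_\Fp k$, which is a $k$-algebra through its second factor. For a finite set $J\subset\mathbb Z$, let $R_J=k^J$ be the quotient of $R$ given by $a\otimes b\mapsto(a^{p^j}b)_{j\in J}$. For a $k$-vector space $W$, we get a surjection from $W\otimes_\Fp k$ onto the sum of Frobenius twists $W_J=\bigoplus_{j\in J}W^{(j)}$.

\begin{lm}\label{lm-weight}
Let $W_0,\dots,W_l$ be finite-dimensional vector spaces on which $k^\times$ acts with positive integral weights, let $\Psi_0,\dots,\Psi_l$ be strict polynomial functors, and put $N=k_\lambda\otimes\bigotimes_{b\ge1}\Psi_b(W_b\otimes_\Fp k)$. For all large $J$, the surjection
\[\Psi_0(W_0\otimes_\Fp k)\otimes N\to\Psi_0((W_0)_J)\otimes N\]
induces an isomorphism on $H_*(k^\times,-)$.
\end{lm}
\begin{proof}
Resolve each $\Psi_b$ by sums of tensor products of divided powers, and decompose each $W_b$ into weight lines. We are reduced to finitely many maps of the form
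\[\mathcal A=\Gamma^{a_1}(R)\otimes\dots\otimes\Gamma^{a_e}(R)\to\mathcal A_J,\]
where $\mathcal A_J$ is obtained by replacing $R$ with $R_J$ in some of the factors. These are perfect $k$-algebras, since $\Gamma^a(R)$ is the ring of invariants of a finite group in the perfect ring $R^{\otimes a}$. The group $k^\times$ acts on them through an algebra map from the perfect ring $k[k^\times]$. Higher Tor between perfect algebras over a perfect ring vanishes \cite[Lm 3.16]{BS}. So the homology is concentrated in degree zero, where it is a perfect ring, hence a reduced one. It therefore suffices to show that, for $J$ large, every geometric point of $H_0(k^\times,\mathcal A)$ factors through $\mathcal A_J$.

Such a point is given by embeddings $\sigma_1,\dots,\sigma_a$ of $k$ into an algebraically closed extension of $k$, with $a=\sum a_b$. They satisfy $t^\lambda\prod_i\sigma_i(t)^{m_i}=1$ for all $t\in k^\times$, where the $m_i>0$ are the weights. Embeddings which do not differ by powers of Frobenius are algebraically independent functions on $k$. Indeed, an algebraic relation would give an additive one by Artin's theorem \cite[VI, Thm 12.1]{Lang}, contradicting the linear independence of characters. As the $m_i$ are positive, it follows that $\sigma_i(t)=t^{p^{j_i}}$ with $\sum m_ip^{j_i}=-\lambda$. This equation has finitely many solutions in $\mathbb Z^a$, because its largest term lies between $-\lambda/a$ and $-\lambda$, and one can induct on $a$. Any $J$ containing all the $j_i$ which occur will do.
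\end{proof}

\subsection{Unipotent radicals}

\begin{pr}\label{pr-unip}
Let $H=L\ltimes U$. Assume that $U$ has an $L$-stable central series whose quotients are vector groups with linear $L$-action, and that a central subgroup $\GL_1\subset L$ has positive weights on these quotients. If $L$ is good, so is $H$.
\end{pr}
\begin{proof}
We induct on the length of the series. Let $W$ be its last term and let $\bar H=H/W=L\ltimes\bar U$. We may assume that $V$ is simple, so that $U$ acts trivially on it and $\GL_1$ acts by a character. Put $\Psi^j=\bigoplus_{a+2b=j}\Lambda^a\otimes\Gamma^b$ if $p$ is odd, and $\Psi^j=\Gamma^j$ if $p=2$. The classical computations for elementary abelian groups and for vector groups \cite[Section 4]{CPSvdK} give
\[H_j(W(k),k)=\Psi^j(W(k)\otimes_\Fp k),\qquad H^j_\gen(W,k)=\colim_J\Psi^j(W(k)_J)^*,\]
and the comparison map is dual to the natural surjections. Let $N_J$ be the kernel of the surjection with index $J$.

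Filter $\bar U$ by its central series. Lemma \ref{lm-weight} and the Hochschild--Serre spectral sequences show that $H_*(k^\times\ltimes\bar U(k),N_J\otimes V^*)$ vanishes in any prescribed finite range of degrees if $J$ is large. The same then holds for $\bar H(k)$, in which $k^\times\ltimes\bar U(k)$ is normal. Since $\bar H$ is good, for fixed $a$ and $j$ and all large $J$ we have
\[H^a_\gen\big(\bar H,\Psi^j(W(k)_J)^*\otimes V\big)\simeq H^a\big(\bar H(k),H^j(W(k),V)\big).\]
Taking the colimit over $J$, we see that $\Phi$ is bijective on the second pages of the Hochschild--Serre spectral sequences of $W\subset H$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-split}]
Split tori are good, so $B$ is good by proposition \ref{pr-unip}. Now apply (G1) to $V^*\otimes W$.
\end{proof}

\begin{pr}\label{pr-induction}
Let $n\ge2$ and assume that $\GL_m$ is good for all $m<n$. For every perfectly rational $V$, the composite
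\[H^*_\gen(\GL_n,V)\to H^*(\GL_n(k),V)\to H^*_{\GL_n(k)}(\T(k),V)\]
is bijective. Hence $H^*(\GL_n(k),V)$ is the direct sum of $H^*_\gen(\GL_n,V)$ and of the space of cuspidal classes.
\end{pr}
\begin{proof}
A fundamental domain for $\T(k)$ is a simplex, and the stabilizers of its faces are the proper standard parabolic subgroups. These are good by proposition \ref{pr-unip}. By (G1), their cohomologies form the constant coefficient system $H^*_\gen(\GL_n,V)$ on the simplex.
\end{proof}

\section{Constant coefficients}\label{sec-const}

In this section $n\ge2$ and $G=\GL_n(K)$. Our aim is the following statement.

\begin{pr}\label{pr-const}
Let $c\in H^i(G,\Fp)$ be cuspidal, and let $z\in H_i(G,\Fp)$ satisfy $\det_*z=0$ in $H_i(K^\times,\Fp)$. Then $\langle c,z\rangle=0$.
\end{pr}

A \emph{lattice} is a vector bundle on $C$ with generic fibre $K^n$. Lattices form a directed, hence contractible, poset $\mathcal L$, on which $G$ acts with finite stabilizers. For $E\subset E'$ we write $[E':E]$ for the divisor $\sum_v\mathrm{length}(E'_v/E_v)\,v$. A chain $E_\bullet=(E_0\subset\dots\subset E_j)$, with repetitions allowed, is \emph{tame} if its stabilizer $G_{E_\bullet}$ has order prime to $p$.

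\begin{lm}\label{lm-count}
If $0\le D\le[E':E]$, the number of lattices $E''$ between $E$ and $E'$ with $[E'':E]=D$ is congruent to $1$ modulo $p$.
\end{lm}
\begin{proof}
At each place we count the points of a Grassmannian over $\kappa_v$ which are fixed by the operator $1+\pi$. This operator has $p$-power order, and the number of points of a Grassmannian is $1$ modulo $p$.
\end{proof}

\begin{lm}\label{lm-tame}
\begin{enumerate}
\item For a tame chain, $\mu_{\max}(E_0)-\mu(E_0)$ is bounded in terms of $g$ and $\deg[E_j:E_0]$.
\item A cuspidal class with coefficients in $\Fp$ is represented by a $G$-invariant cocycle on $\mathcal L$ which is supported on tame chains.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Let $D=[E_j:E_0]$. If a subbundle $E'\subset E_0$ satisfies $\mu(E')-\mu(E_0/E')>\deg D+g-1$, Riemann--Roch provides a nonzero map $f:E_0/E'\to E'(-D)$. Then $1+f$ has order $p$ and fixes the chain.

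(2) The chains which are not tame form a subcomplex $\mathcal L'$. The relative cohomology $H^*_G(\mathcal L,\mathcal L';\Fp)$ is computed by invariant cochains supported on tame chains. So we must show that the class vanishes on $\mathcal L'$. Let $\mathcal S$ be the bisimplicial set of pairs consisting of a chain of lattices and a chain of nontrivial $p$-subgroups of its stabilizer. If $p$ divides the order of a finite group, the mod $p$ equivariant cohomology of its poset of nontrivial $p$-subgroups is the cohomology of the group \cite{Webb,Dwyer}. Hence $H^*_G(\mathcal L',\Fp)\simeq H^*_G(\mathcal S,\Fp)$. Sending a $p$-subgroup to its space of fixed vectors gives an equivariant map from $\mathcal S$ to $\T(K)$, so cuspidal classes vanish on $\mathcal S$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pr-const}]
Represent $c$ as in lemma \ref{lm-tame}, and represent the image of $z$ in the complex of $G$-coinvariants by a finite combination of chains.

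\emph{Step 1: Hecke operators.} For an effective divisor $D$, let $\Theta_D(E_\bullet)$ be the sum of all chains $E'_\bullet$ such that $E'_a\supset E_a$ and $[E'_a:E_a]=D$ for all $a$. If all terms but $E'_a$ are given, the number of choices for $E'_a$ is $1$ modulo $p$. This follows from lemma \ref{lm-count}, applied to $E'_{a-1}+E_a\subset E'_{a+1}$; for the first term the lower bound is $E_0$, and for the last one the upper bound is $E_a(D)$. Thus $\Theta_D$ is an equivariant endomorphism of the resolution $C_*(\mathcal L,\Fp)$ of $\Fp$, and $c\circ\Theta_D$ represents the same class of $H^i(G,\Fp)$ as $c$.

Fix an effective divisor $\Delta$ of large degree. Its linear system has $1$ element modulo $p$, so
\begin{equation}\label{eq-hecke}
\langle c,z\rangle=\Big\langle\sum_{D\in|\Delta|}c\circ\Theta_D,\ z\Big\rangle.
\end{equation}

\emph{Step 2: counting maps of each rank.} For $0\le r\le n$, let $\mathcal P_r$ be the set of pairs $(I,L)$ of lattices in $K^r$ and in $K$. We put $(I,L)\le(I',L')$ if $I\subset I'$, $L\subset L'$ and $[I':I]\le[L':L]$. Say that a chain $E'_\bullet$ \emph{matches} $L_\bullet$ if $\det E'_0\simeq L_0(\Delta)$ and $[E'_a:E'_0]=[L_a:L_0]$ for all $a$. Define an $i$-cochain on $\mathcal P_r$, invariant under $\GL_r(K)\times K^\times$, by
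\[b_r(I_\bullet,L_\bullet)=\sum_{E'_\bullet}\frac{c(E'_\bullet)}{|G_{E'_\bullet}|}\ \#\{f:K^r\hookrightarrow K^n\mid f(I_a)\subset E'_a\text{ for all }a\}.\]
The sum is over the $G$-orbits of tame chains matching $L_\bullet$. It is finite by lemma \ref{lm-tame}. Writing $E/N$ for the image of $E$ in $K^n/N$, put
\[c_r(E_\bullet)=\sum_{N\subset K^n,\ \mathrm{codim}\,N=r}b_r(E_\bullet/N,\det E_\bullet).\]
Thus $c_r$ is given by the same formula as $b_r$, with the last factor replaced by the number of maps $E_\bullet\to E'_\bullet$ of rank $r$. In particular $c_n=\sum_{D\in|\Delta|}c\circ\Theta_D$.

In $\sum_rc_r(E_\bullet)$ the last factor is the cardinality of the vector space $\Hom(E_\bullet,E'_\bullet)$, which contains $\Hom(E_i,E'_0)$. If $\deg\Delta$ is large, Riemann--Roch shows that this space is nonzero for every $E_\bullet$ occurring in $z$ and every matching $E'_\bullet$. Hence $\sum_r\langle c_r,z\rangle=0$. By \eqref{eq-hecke}, it remains to show that $\langle c_r,z\rangle=0$ for $r<n$.

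\emph{Step 3: $b_r$ is a cocycle for $r<n$.} Let $(I_\bullet,L_\bullet)$ be an $(i+1)$-chain. Consider a pair $(E'_\bullet,f)$ contributing to its $a$-th face. The number of ways to insert a lattice $E'_a\supset f(I_a)$ so that the new chain matches $L_\bullet$ is $1$ modulo $p$, by lemma \ref{lm-count}. For $a>0$ the lemma applies because $[E'_{a-1}+f(I_a):E'_{a-1}]\le[L_a:L_{a-1}]$. For $a=0$, put $D=[L_1:L_0]$; the lemma applies because $r<n$ forces $[E'_1:E'_1(-D)+f(I_0)]\ge D$. A chain with a tame face is tame. Counting orbits with the inverse orders of their stabilizers, we find that $\delta b_r$ is given by the formula for $b_r$ with $\delta c=0$ in place of $c$.

In particular $c_0$ is the pullback of a cocycle by the determinant, and $\langle c_0,z\rangle=0$.

\emph{Step 4: the ranks $0<r<n$.} Fix a place $v$ and put $T(I,L)=(I(v),L(rv))$. This is an equivariant endomorphism of $\mathcal P_r$ with $\mathrm{id}\le T$. Hence $b_r\circ T^m-b_r=\delta(b_r\circ h_m)$, where $h_m$ is the prism operator. For given $m$ and $E_\bullet$, these cochains vanish on $(E_\bullet/N,\det E_\bullet)$ for all but finitely many $N$. Indeed, $E_0/N$ must embed in one of finitely many bundles, which bounds its degree from above. So we may sum over $N$, and $c_r$ differs from
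\[E_\bullet\mapsto\sum_Nb_r\big(T^m(E_\bullet/N,\det E_\bullet)\big)\]
by the coboundary of an invariant cochain. A chain $E'_\bullet$ contributing to this sum satisfies
\[\mu_{\max}(E'_0)\ge\mu_{\min}(E_0)+m\deg v,\qquad\mu(E'_0)=\mu(E_0)+(\deg\Delta+rm\deg v)/n.\]
Since $r<n$, lemma \ref{lm-tame} excludes this for large $m$. So the sum vanishes on the chains occurring in $z$, and $\langle c_r,z\rangle=0$.
\end{proof}

\section{A geometric model for $S$-arithmetic groups}\label{sec-model}

In sections \ref{sec-model} to \ref{sec-congr} we fix $n\ge2$ and a set $S$ of $s\ge1$ places of $K$, also viewed as a reduced divisor. We put $A=\OO(C\setminus S)$ and $\Gamma=\SL_n(A)$. For each $v\in S$ we choose a point $x_v\in C(\FF)$ above $v$, that is, an embedding $\kappa_v\subset\FF$. By the rank theorem \cite{BKW}, $\Gamma$ is of type $F_{(n-1)s-1}$. In this section we construct an acyclic $\FF$-scheme on which $\Gamma$ acts.

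\subsection{A contractible poset}

The \emph{index} of a lattice $L\subset K_v^n$ is its relative length with respect to $O_v^n$, so that it increases with $L$. Let $\Q_v$ be the set of pairs $\xi=(L^-,L^+)$ of lattices with
\[\pi L^+\subset L^-\subset L^+,\qquad\mathrm{ind}\,L^-\le0<\mathrm{ind}\,L^+,\]
ordered by inclusion of the intervals $[L^-,L^+]$. Let $\Q=\prod_{v\in S}\Q_v$. Each element of $\Q$ is comparable with finitely many others and has a finite stabilizer in $\Gamma$.

For $\xi\in\Q$, let $E_\xi$ be the bundle equal to $\OO^n$ outside $S$ and to $L_v^+$ at $v\in S$. Let $\Q^\infty$ be the set of those $\xi$ which lie below some $\xi'$ such that $E_{\xi'}$ has a gap $>\deg S$.

\begin{lm}\label{lm-poset}
The poset $\Q$ is contractible, $\Q\setminus\Q^\infty$ consists of finitely many $\Gamma$-orbits, and every cuspidal class of $\Gamma$ vanishes on $\Q^\infty$.
\end{lm}
\begin{proof}
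A simplex of the Bruhat--Tits building of $\SL_n(K_v)$ is a $\pi$-periodic chain of lattices. Send it to its unique pair of consecutive terms lying in $\Q_v$. The simplices whose image is $\ge\xi$ form a subcomplex which is stable under joining with the simplex generated by $\xi$, and is therefore contractible. By Quillen's theorem A \cite{Quillen}, $\Q_v$ is homotopy equivalent to the building, hence contractible.

If $\xi\notin\Q^\infty$, the degree and the gaps of $E_\xi$ are bounded. This gives the finiteness.

If $\xi\le\xi'$, then $E_{\xi'}(-S)\subset E_\xi\subset E_{\xi'}$. So a subspace of $K^n$ at which $E_{\xi'}$ has a gap $>\deg S$ belongs to the Harder--Narasimhan flag of $E_\xi$. For $\xi\in\Q^\infty$, the subspaces obtained in this way from all $\xi'\ge\xi$ therefore form a nonempty flag. This defines an equivariant order-reversing map from $\Q^\infty$ to the barycentric subdivision of $\T(K)$.
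\end{proof}

\subsection{The scheme $X$}

Let $\tau$ be the Frobenius of $K_v\hat\otimes_{\kappa_v}\FF$ relative to $K_v$. For $\xi=(L^-,L^+)\in\Q_v$, let $X_v(\xi)$ be the reduced projective $\FF$-scheme of pairs of lattices over $O_v\hat\otimes_{\kappa_v}\FF$ such that
\[L^-\subset\Lambda\subset\Lambda_1\subset L^+,\qquad\mathrm{ind}\,\Lambda=0,\quad\mathrm{ind}\,\Lambda_1=1,\qquad\tau\Lambda\subset\Lambda_1.\]
For $\xi\in\Q$ put $X(\xi)=\prod_vX_v(\xi_v)$. For a lower set $\Q'\subset\Q$, let $X(\Q')$ be the union of the $X(\xi)$, $\xi\in\Q'$, inside a product of affine flag varieties. This union is locally finite. We put $X=X(\Q)$. Cohomology of schemes is \'etale cohomology, and $\OO^\perf$ is the colimit of $\OO$ along Frobenius.

\begin{lm}\label{lm-X}
Let $\Q'$ be a $\Gamma$-stable lower set and let $M$ be a finite-dimensional $\FF[\Gamma]$-module. There are natural isomorphisms
\[H^*_\Gamma(\Q',M)\simeq H^*_\Gamma(X(\Q'),M)\simeq H^*_\Gamma(X(\Q'),M\otimes\OO^\perf).\]
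Moreover $\RG(X,\OO^\perf)=\FF$.
\end{lm}
\begin{proof}
Inside $(L^+/L^-)\otimes\FF$, let $D_a$ be the variety of $a$-dimensional subspaces $B$ with $\dim(B+\tau B)\le a+1$. Let $X_a$ be the variety of flags $B\subset B_1$ of dimensions $a$ and $a+1$ with $\tau B\subset B_1$. The fibres of $X_a\to D_a$ and of $X_a\to D_{a+1}$ are points or projective spaces, which are $\Fp$-acyclic. Since $D_0$ is a point, proper base change shows that every $X_a$ is $\Fp$-acyclic. Hence so is every $X(\xi)$.

For a proper $\FF$-scheme, Artin--Schreier theory identifies $H^*(\Fp)\otimes\FF$ with $H^*(\OO^\perf)$. Both $\FF$ and $\OO^\perf$ satisfy descent for locally finite closed covers. Finally, a nonempty intersection of schemes $X(\xi)$ is the scheme attached to the intersection of the intervals. The assertions now follow from the nerve lemma and lemma \ref{lm-poset}.
\end{proof}

\section{Shtukas with moving determinant}\label{sec-sht}

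The purpose of this section is to realize $[\Gamma\backslash X]$ as a fibre of a map from a stack $\bT$ to an affine space, and to describe the coherent cohomology of $\bT$ in low degrees. All stacks are over $\FF$. For a test scheme $T$, we write $\sigma$ for the endomorphism of $C\times_{\mathbb F_q}T$ which is the identity on $C$ and the $q$-Frobenius on $T$.

\subsection{The stack $\bT$}

Let $\underline x=\sum_{v\in S}x_v$. Let $Y$ be the stack of pairs $E\subset E_1$, where $E$ is a rank $n$ bundle with trivialized determinant, and $E_1\subset E(\underline x)$ is given by a line in $E(\underline x)/E$ at each $x_v$. It is smooth of dimension $(n^2-1)(g-1)+(n-1)s$. On $C\times Y$ we have the bundle $\W=\mathcal Hom(\sigma^*E,E_1)$, whose Euler characteristic along $C$ is $ns+n^2(1-g)$.

Let $\phi$ be a section of $\W$ on the formal neighbourhood of $S$, viewed as a $\sigma$-linear map. Let $v\in S$ have degree $d$, and let hats denote completion at $x_v$. The iterate $\psi=\phi^d$ is a semilinear map $\hat E\to\hat E_1$. We impose the conditions
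\begin{equation}\label{eq-N}
\psi^j(\hat E_1)\subset\pi^{-1}\hat E\qquad(1\le j\le n-1,\ v\in S).
\end{equation}
They are homogeneous in $\phi$ and depend only on its restriction to the divisor $nS$. So they define a closed cone $\N$ in the vector bundle over $Y$ of sections of $\W|_{nS}$. We write $\N=\mathrm{Spec}_Y\R$, with $\R=\bigoplus_l\R_l$.

\begin{lm}\label{lm-N}
The $\R_l$ are vector bundles, and $\N$ is a local complete intersection of codimension $(n-1)s$.
\end{lm}
\begin{proof}
After trivializing $E\subset E_1$ along $(n+1)S$, the cone $\N$ becomes constant, and it is a product over $S$. Fix $v$. If \eqref{eq-N} holds for the exponents less than $j$, then $\psi^j$ induces a map of lines $\hat E_1/\hat E\to\pi^{-1}\hat E_1/\pi^{-1}\hat E$, and the $j$-th condition is its vanishing. So there are $n-1$ equations, and it suffices to show that the codimension is at least $n-1$.

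At $x_v$ write $\phi=\pi^{-1}e_0y+\phi_0+O(\pi)$, where $e_0\neq0$ is a fixed vector and $y$ is a linear form. Let $\phi_1,\dots,\phi_{d-1}$ be the values of $\phi$ at the other points above $v$, in the order in which $\psi$ passes through them. Then $y,\phi_0,\dots,\phi_{d-1}$ are independent coordinates. Put $e_m=\phi_m(\sigma e_{m-1})$, the index of $\phi_m$ being read modulo $d$. On geometric points, \eqref{eq-N} says that $y(\sigma e_{jd-1})=0$ for $1\le j\le n-1$.

Stratify the space of the matrices $\phi_b$ by the least $m$ such that $e_m$ lies in the span of $e_{m-d},e_{m-2d},\dots$. If $m\ge(n-1)d$, we have $n-1$ independent linear conditions on $y$. Otherwise let $j=\lfloor m/d\rfloor$. Prescribing $e_1,\dots,e_m$ imposes independent linear conditions on the matrices, and $e_m$ must lie in a given space of dimension $j$. So the stratum has codimension $n-j$. On it, $y$ is subject to at least $j$ independent conditions, for a total of at least $n$.
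\end{proof}

Let $\bT$ be the stack of triples $(E,E_1,\phi)$, where $\phi$ is a global section of $\W$ satisfying \eqref{eq-N}. It is affine over $Y$, and the determinant gives a map to an affine space:
\[\det:\bT\to\mathbb A:=H^0(C_\FF,\OO(\underline x)).\]

\subsection{Bounded points}

At a geometric point of $\bT$ and a place $v\in S$, put $L_0=\hat E$, $L_1=\hat E_1$ and $L_{j+1}=L_j+\psi L_j$ for $j\ge1$. By \eqref{eq-N} we have $L_n\subset\pi^{-1}L_0$. We call the point \emph{bounded} if $L_n$ is $\psi$-stable for every $v$.

Let $Y^\circ\subset Y$ be the quasi-compact open substack where all gaps of $E$ are at most $s$. Let $\bT^\infty\subset\bT$ be the preimage of its complement.

\begin{lm}\label{lm-bounded}
The points of $\bT^\infty$ and the points with $\det\phi=1$ are bounded.
\end{lm}
\begin{proof}
The map $\psi$ sends $L_j/L_{j-1}$ onto $L_{j+1}/L_j$. Suppose that $L_{n+1}\ne L_n$. Then $L_j/L_{j-1}$ has length one for all $j\le n+1$, so $L_n=\pi^{-1}L_0$ and $L_{n+1}=\pi^{-1}L_1$. Since $\psi$ sends $L_n/L_0$ onto $L_{n+1}/L_1$, Nakayama's lemma gives $\psi L_n=L_{n+1}$. Comparing indices, we get $\psi L_j=L_{j+1}$ for all $j$, whence $\psi^nL_0=\pi^{-1}L_0$.

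On a $\psi$-stable subspace of dimension $r$, the determinant of $\psi$ must then have valuation $-r/n$. So there is no proper nonzero stable subspace, and $\det\phi\ne1$. On the other hand, if $E$ has a gap $>s$ at a subbundle $E'$, the map $\sigma^*E'\to(E/E')(\underline x)$ induced by $\phi$ vanishes, and $E'$ gives a stable subspace.
\end{proof}

At a bounded point, the bundles $E_0=E$, $E_1$, $E_{m+1}=E_m+\phi(E_m)$ are all contained in $E(S)$. Their union is a $\phi$-stable bundle, which we denote by $E^+$.

\begin{pr}\label{pr-dim}
We have $\dim\bT^\infty\le(n-1)s+gn^2+1$.
\end{pr}
\begin{proof}
Consider first the stack of all pairs $(E^+,\phi:\sigma^*E^+\to E^+)$. Fix a Harder--Narasimhan type, with ranks $r_a$ and slopes $\mu_1>\mu_2>\cdots$. The bundles of this type form a stack of dimension $\sum_{a\le b}r_ar_b(g-1-\mu_a+\mu_b)$. A map from a semistable bundle of slope $\mu_b$ to one of slope $\mu_a$ is zero if it vanishes on a divisor of degree $>\mu_a-\mu_b$. Hence
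\[\dim\Hom(\sigma^*E^+,E^+)\le\sum_{a\le b}r_ar_b(\mu_a-\mu_b+1),\]
and the stack of pairs has dimension at most $gn^2$.

Now fix $(E^+,\phi)$ and work above one place $v$. As $\phi$ maps $E_m/E_{m-1}$ onto $E_{m+1}/E_m$, these quotients have length one until the sequence reaches $E^+$, at some step $m_v\ge1$. For $1\le m<m_v$ we therefore have $E_{m-1}=\{e\in E_m\mid\phi(e)\in E_m\}$. So $E$ and $E_1$ are determined above $v$ by the bounded integer $m_v$ and by the subsheaf $E_{m_v-1}\subset E^+$ of colength one. This leaves at most $n-1$ parameters for each place. The trivialization of $\det E$ accounts for one more.
\end{proof}

\subsection{The special fibre}

Let $U$ be the strict henselization of $\mathbb A$ at the point $1$. Let $\bM=\bT\times_{\mathbb A}U$, and let $Z$ be its special fibre.

\begin{pr}\label{pr-fibre}
The stack $\bM$ is a separated Deligne--Mumford stack, locally of finite type over $U$. There is a representable universal homeomorphism $[\Gamma\backslash X]\to Z$.
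\end{pr}
\begin{proof}
On $\bM$ the map $\phi$ is generically invertible on each fibre of the curve. An isomorphism $f$ satisfies $f\phi=\phi'\sigma^*f$. As $\sigma$ kills first-order deformations, the diagonal is unramified. It is also affine. Suppose that two objects are defined over a discrete valuation ring and that $f$ is an isomorphism over the fraction field. If $e$ is the valuation of $f$ at the generic point of the special fibre of the curve, the same equation gives $e=qe$. So $f$ and $f^{-1}$ extend in codimension one, hence everywhere. The diagonal is therefore finite.

Given a point $(\Lambda_v,\Lambda_{v,1})_v$ of $X$, let $E$ be the bundle equal to $\OO^n$ outside $S$, with lattices $\sigma^j\Lambda_v$, $0\le j<\deg v$, at the points above $v$. Define $E_1$ by the $\Lambda_{v,1}$, and let $\phi$ be the standard Frobenius. Condition \eqref{eq-N} holds because $\tau^j\Lambda_1\subset L^+\subset\pi^{-1}\Lambda$. This defines the morphism.

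Conversely, a geometric point of $Z$ is bounded. The injection $\phi:\sigma^*E^+\to E^+$ is then bijective, since both bundles have the same degree. So $E^+$ descends to $C$ \cite[Prop 1.1]{Drinfeld}, and since $\det\phi=1$ the trivialization of the determinant descends to $C\setminus S$. A projective $A$-module with trivialized determinant is isomorphic to $A^n$, and the isomorphisms form a $\Gamma$-torsor. After choosing one, the point comes from a unique point of $X$, which lies in $\prod_vX_v(\pi L_n,L_n)$. Thus the morphism is an equivalence on geometric points.

On $X(\xi)$ we have $E_\xi(-S)\subset E\subset E_\xi$. So the preimage of a quasi-compact open substack of $Z$ meets finitely many orbits of the projective schemes $X(\xi)$. As $Z$ is separated, the morphism is proper, and the claim follows.
\end{proof}

\subsection{A Koszul complex}\label{subsec-koszul}

Fix a place $w\notin S$. Let $\J\to Y$ be the pro-vector bundle of sections of $\W$ on the formal neighbourhood of $w$. Let $P$ be the flat quasi-coherent sheaf on $Y$ of sections of $\W^\vee\otimes\omega_C(nS)$ over $C\setminus w$. Through the sum of the residues at $w$ and along $S$, the sections of $P$ define linear functions on $\J\times_Y\N$. By Serre duality, their common zero locus is $\bT$. We form the Koszul complex
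\[\K=\Lambda^\bullet P\otimes\OO_\J\otimes\R=\bigoplus_{m\ge0}\K_m,\]
with $\Lambda^jP$ in cohomological degree $-j$. The \emph{weight} $m$ is the total polynomial degree, $P$ having weight one. We regard $\K$ either as a complex on $Y$, or as a complex on $\J\times_Y\N$ which is exact outside $\bT$.

\begin{pr}\label{pr-hartogs}
Assume that $s\ge i+2+g(n^2+1)$. For every vector bundle $\E$ on $Y$ and every quasi-compact open substack $Y'\supset Y^\circ$, restriction gives an isomorphism
\[\bigoplus_mH^i(Y,\E\otimes\K_m)\simeq H^i(Y',\E\otimes\K).\]
\end{pr}
\begin{proof}
Over $Y'$, replace $\J$ by the bundle $\J_N$ of sections on the divisor $Nw$, and $P$ by its subsheaf $P_N$ of sections with a pole of order at most $N$ at $w$. For large $N$, the sheaf $P_N$ is a vector bundle and the resulting Koszul complex is quasi-isomorphic to $\K$. By lemma \ref{lm-N}, the stack $\mathcal B=\J_N\times_{Y'}\N$ is Cohen--Macaulay and equidimensional, and
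\[\dim\mathcal B-\mathrm{rk}\,P_N=\dim Y+\chi(\W)-(n-1)s=ns+1-g.\]

The local cohomology of a vector bundle on $\mathcal B$ along $\bT^\infty$ vanishes in degrees below $\dim\mathcal B-\dim\bT^\infty$. The Koszul complex has length $\mathrm{rk}\,P_N$. So, by proposition \ref{pr-dim}, the local cohomology of $\E\otimes\K$ along $\bT^\infty$ vanishes in degrees below
\[(ns+1-g)-\big((n-1)s+gn^2+1\big)=s-g(n^2+1).\]
Since $\K$ is exact outside $\bT$, this is also its local cohomology along $Y'\setminus Y^\circ$. Therefore $H^j(Y',\E\otimes\K_m)\simeq H^j(Y^\circ,\E\otimes\K_m)$ for all $m$ and all $j\le i$. Passing to the limit over $Y'$ for each $m$, we may replace $Y'$ by $Y$. Finally, cohomology on $Y'$ commutes with the direct sum over $m$.
\end{proof}

\section{The congruence theorem}\label{sec-congr}

We keep the notations of the two previous sections. Fix a point $x_w\in C(\FF)$ above $w$, and put $G_w=\SL_n(\kappa_w)\subset\SL_n(\FF)$. Let $V$ be a finite-dimensional rational representation of $\GL_n$ over $\Fp$, and let $M=V\otimes\FF$, on which $\Gamma$ acts through $G_w$. The endomorphism $F_w=F^{[\kappa_w:\Fp]}$ of $\Gamma$ induces the identity of $G_w$, so it acts on $H^*(\Gamma,M)$.

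\begin{thm}\label{thm-congr}
Assume that $s\ge i+2+g(n^2+1)$ and that $H^j(G_w,\FF)=0$ for $0<j\le i+1$. Let $c\in H^i(\Gamma,M)$ vanish on $\Q^\infty$. Then for all large $a$, the class $(F_w^a)^*c$ is a sum of cup products $\alpha\cup\beta$, with $\alpha$ inflated from $H^*(G_w,M)$ and $\beta\in H^*(\Gamma,\FF)$.
\end{thm}

The proof occupies the rest of the section. Let $\E$ be the vector bundle on $Y$ associated with $V$ and with the fibre of $E$ at $x_w$. Its pullback to $X$ is $M\otimes\OO$. The augmentation $\K\to\OO_\bT$ and lemma \ref{lm-X} give a map
\[\rho:\bigoplus_mH^i(Y,\E\otimes\K_m)\to H^i_\Gamma(X,M\otimes\OO^\perf)=H^i(\Gamma,M).\]

\subsubsection*{Step 1: The class $c$ is polynomial in $\phi$}

\begin{lm}\label{lm-poly}
The class $c$ lies in the image of $\rho$.
\end{lm}
\begin{proof}
On the open substack of $\J\times_Y\N$ where $\phi$ is invertible along $w$, the frames of $E|_w$ fixed by $\phi$ form an \'etale $\GL_n(\kappa_w)$-torsor, by Lang's theorem. Let $\mathcal M$ be the local system of $\FF$-vector spaces associated with $V\otimes\FF$. Then $\mathcal M\otimes_\FF\OO=\E$. The sheaf $\mathcal M$ is defined on all of $\bM$, and it pulls back to $M$ on $[\Gamma\backslash X]$.

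By lemma \ref{lm-X} and proposition \ref{pr-fibre}, we may view $c$ as an element of $H^i(Z,\mathcal M)$. It vanishes on the image of $X(\Q^\infty)$. By lemma \ref{lm-poset}, it therefore comes from the cohomology of a subsheaf of $\mathcal M$ with proper support.

Choose a quasi-compact open $Y'\supset Y^\circ$ whose preimage $\bM'\subset\bM$ contains this support. Since $H^i(\Gamma,M)$ is finite-dimensional, it injects into $H^i_\Gamma(\Q',M)$ for some lower set $\Q'$ consisting of finitely many orbits. We enlarge $Y'$ so that $X(\Q')$ lies over it.

Let $\gamma$ be the map from $\bM'$ to its coarse moduli space \cite{KM}, and let $\iota$ be an open immersion of the latter into an algebraic space proper over $U$ \cite{CLO}. By the condition on supports, $c$ lifts to the cohomology of $\iota_!\mathrm R\gamma_*\mathcal M$ on the special fibre. By proper base change it extends over $U$. So there is a class $c'\in H^i(\bM',\mathcal M)$ which agrees with $c$ on $Z\cap\bM'$.

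Choose a linear retraction from the jets of functions of high order at $w$ onto $\mathbb A$. Applied to $\det\phi$, it extends the determinant to a map $\J\to\mathbb A$. This makes $\K$ a complex of $\OO(\mathbb A)$-modules. Over $Y'$ and after base change to $U$, the complex $\E\otimes\K$ is exact outside $\bM'$. So the unit $\mathcal M\to\E\otimes\K$ and flat base change give a map
\[H^i(\bM',\mathcal M)\to H^i(Y',\E\otimes\K)\otimes_{\OO(\mathbb A)}\OO(U).\]
Write the image of $c'$ as $\sum_jc_j\otimes f_j$. By proposition \ref{pr-hartogs}, the class $\sum_jf_j(1)c_j$ extends to an element $\tilde c$ of the source of $\rho$. By construction, $\rho(\tilde c)$ and $c$ agree in $H^i_\Gamma(X(\Q'),M\otimes\OO^\perf)=H^i_\Gamma(\Q',M)$. Hence they are equal.
\end{proof}

Fix such a class $\tilde c$, and fix $m$ such that $\tilde c\in H^i(Y,\E\otimes\K_{\le m})$.

\subsubsection*{Step 2: The action of the loop group}

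Let $\tilde Y\to Y$ be the space of frames of $E$ of determinant one on the formal neighbourhood of $w$. It is a torsor under an affine group scheme $\mathcal G$ with $\mathcal G(\FF)=\prod\SL_n(\FF[[\pi]])$, the product being taken over the points above $w$. The subgroup of $\mathcal G$ fixed by $\sigma$ is the profinite group $H=\SL_n(O_w)$. It contains $\Gamma$, and it contains $G_w$ as the constant matrices.

\begin{lm}\label{lm-loop}
The group $G_w$ acts trivially on $H^b(\tilde Y,\Lambda^jP\otimes\R_l)$ for all $b$, $j$ and $l$.
\end{lm}
\begin{proof}
The sheaf $\Lambda^jP\otimes\R_l$ is flat, $Y$ is smooth, and $\tilde Y\to Y$ is flat and affine. So the cohomology group is unchanged if we replace $Y$ by a quasi-compact open substack whose complement has codimension $>b+1$. Such substacks exist, by the formula for the dimension of the Harder--Narasimhan strata. Hence the group is a rational $\mathcal G$-module.

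The group $\prod\SL_n(\FF((\pi)))$ acts on $\tilde Y$ by regluing at $w$, extending the action of $\mathcal G(\FF)$. Regluing does not change $E$, $E_1$ or $\sigma^*E$ over $C\setminus w$. So $P$ and $\R_l$ are equivariant, and this larger group acts on the cohomology.

Work in one factor. Let $\xi\ne0$ be a vector of weight $\lambda$ for the constant diagonal torus, and let $\theta$ be a root. For large $N$, the root subgroup $U_\theta(\pi^{2N}\FF)$ fixes $\xi$. Then $\theta^\vee(\pi)^{-N}\xi$ has weight $\lambda$ and is fixed by $U_\theta(\FF)$. The representation theory of $\SL_2$ forces $\langle\lambda,\theta^\vee\rangle\ge0$. As this holds for every root, $\lambda=0$. So the torus acts trivially, and so does $\SL_n(\FF)$, which is generated by its conjugates. Finally, $G_w\subset\prod\SL_n(\FF)$.
\end{proof}

\begin{lm}\label{lm-D}
There is a complex $\D$ of discrete $\FF[H]$-modules, concentrated in degrees $0,\dots,i$, such that $G_w$ acts unipotently on its cohomology and $c$ lies in the image of
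\[H^i_{\mathrm{cont}}(H,M\otimes\D)\to H^i(\Gamma,M\otimes\D)\xrightarrow{\ \epsilon\ }H^i(\Gamma,M)\]
for some morphism $\epsilon:\D\to\FF$ in the derived category of $\Gamma$-modules.
\end{lm}
\begin{proof}
A frame $e$ determines the section $e\circ\sigma^*e^{-1}$ of $\W$ near $w$. This gives an $H$-invariant map $\tilde Y\to\J$. Evaluating $\OO_\J$ along it, we obtain an $H$-equivariant map of complexes on $\tilde Y$:
\[\K_{\le m}\to\K':=\bigoplus_{j+l\le m}\Lambda^jP\otimes\R_l.\]
Moreover $\E=M\otimes\OO$ on $\tilde Y$, equivariantly.

Let $Y'\subset Y$ be a quasi-compact open substack whose complement has codimension $>i+m+1$, and let $\tilde Y'$ be its preimage. The truncation $\D'=\tau_{\le i}\RG(\tilde Y',\K')$ is a complex of discrete $H$-modules, and $\tilde c$ defines a class in $H^i_{\mathrm{cont}}(H,M\otimes\D')$. As a complex of $\Gamma$-modules, $\D'$ is quasi-isomorphic to $\tau_{\le i}\RG(\tilde Y,\K')$. So $G_w$ acts unipotently on its cohomology, by lemma \ref{lm-loop}.

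The bundles parametrized by $X$ have a canonical frame $e$ at $w$, for which $\phi=e\circ\sigma^*e^{-1}$. This gives a $\Gamma$-equivariant map $X\to\tilde Y$, and on $X$ the augmentation of $\K_{\le m}$ factors through $\K'$. We get a morphism $\D'\to\RG(X,\OO^\perf)=\FF$, which sends our class to $\rho(\tilde c)=c$. This morphism factors through $\D=\tau_{\ge0}\D'$.
\end{proof}

\subsubsection*{Step 3: Contraction by Frobenius}

Let $u$ be a continuous cocycle of $H$ with values in $M\otimes\D$ whose class maps to $c$. Since $H^j(G_w,\FF)=0$ for $0<j\le i+1$, the group $G_w$ acts trivially on $H^b(\D)$, and the edge maps $H^b(G_w,\D)\to H^b(\D)$ are surjective. So, as a complex of $G_w$-modules, $\D$ is quasi-isomorphic to a sum of shifts of trivial modules. We can therefore write
\begin{equation}\label{eq-LH}
u|_{G_w}=\sum_l\alpha_l\cup\beta_l+\delta\eta,
\end{equation}
where the $\alpha_l$ and the $\beta_l$ are cocycles of $G_w$ with values in $M$ and in $\D$ respectively, and $\eta$ is a cochain.

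All these cochains, $u$ included, involve only finitely many vectors of $\D$. Choose $N$ such that the congruence subgroup of level $\pi^N$ fixes these vectors, and such that $u$ depends only on its arguments modulo $\pi^N$. Let $\mathrm{red}:H\to G_w\subset H$ be the reduction. For large $a$ we have $F_w^a(h)\equiv\mathrm{red}(h)$ modulo $\pi^N$, for all $h\in H$. So $(F_w^a)^*u=\mathrm{red}^*(u|_{G_w})$. Moreover the $\mathrm{red}^*\beta_l$ are cocycles of $H$ with values in $(F_w^a)^*\D$, and the pullback of \eqref{eq-LH} by $\mathrm{red}$ is an identity between cochains with values in $M\otimes(F_w^a)^*\D$. Restricting this identity to $\Gamma$ and applying $(F_w^a)^*\epsilon$, we obtain theorem \ref{thm-congr}. \qed

\section{The unstable comparison theorem}\label{sec-proof}

In this section $k$ is perfect of transcendence degree one over $\Fp$. It is the filtered union of its subrings of the form $A=\OO(C\setminus S)$.

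\subsection{Proof of theorem \ref{thm-main}}

We show by induction on $n$ that $\GL_n$ is good. Let $n\ge2$. By proposition \ref{pr-induction}, we must show that cuspidal classes vanish. We may take $V$ simple and rational, hence defined over $\Fp$, and we write $V(R)$ for its points over a ring $R$. If the centre acts nontrivially on $V$, all the cohomology vanishes. So we assume that it acts trivially. Then $H^*_\gen(\GL_n,V)=H^*_\gen(\SL_n,V)$, because the centre maps onto $\GL_n/\SL_n$.

By duality, our task is to prove that every $z\in H_i(\GL_n(k),V^*(k))$ comes from the equivariant homology of $\T(k)$.

\subsubsection*{Step 1: Constant coefficients}

By proposition \ref{pr-induction} and (G1), every class of $H^j(\GL_n(k),\Fp)$ with $j>0$ is cuspidal. Since $k^\times$ is $\Fp$-acyclic, every class of $H_j(\GL_n(k),\Fp)$ comes from a class of some $\GL_n(K)$ which is killed by the determinant. Proposition \ref{pr-const} now gives
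\begin{equation}\label{eq-acyclic}
H_j(\GL_n(k),\Fp)=0\qquad(j>0).
\end{equation}

\subsubsection*{Step 2: Killing the cap products}

By theorem \ref{thm-split}, we may subtract from $z$ a class coming from $B(k)$, and so assume that $z$ is orthogonal to $H^i_\gen(\GL_n,V)$. This is harmless, since $B(k)$ fixes a point of $\T(k)$. Together with \eqref{eq-acyclic}, it gives $\alpha\cap z=0$ for every generic class $\alpha$ of degree at most $i$.

The group $\GL_n(k)$ acts on the homology of $\SL_n(k)$, with coefficients in $V^*(k)$ or in $k$, through $k^\times/k^{\times n}$. This is an abelian group whose exponent is prime to $p$, and $k^{\times n}$ is $\Fp$-acyclic. So the homology of $\GL_n(k)$ is the module of coinvariants. Lift $z$ to $\SL_n(k)$, and let $\alpha$ run through a basis of the generic classes of degree at most $i$, defined over $\Fp$. The finitely many classes $\alpha\cap z$ vanish in the coinvariants of some finite subgroup of $k^\times/k^{\times n}$. After averaging $z$ over this subgroup, they vanish in $H_*(\SL_n(k),k)$.

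For $A\subset k$ large enough, $z$ therefore comes from a class
\[z\in H_i(\Gamma,V^*(A)),\qquad\Gamma=\SL_n(A),\]
such that $\alpha\cap z=0$ in $H_*(\Gamma,A^\perf)$ for all these $\alpha$. Enlarging $S$, we may assume that $s\ge i+2+g(n^2+1)$.

Let $\varphi$ be the endomorphism of homology induced by Frobenius, acting on both the group and the coefficients. It is $p$-semilinear, and $\alpha\cap\varphi z=\varphi(\alpha\cap z)$. So the cap products of all the classes $\varphi^az$ vanish as well.

\subsubsection*{Step 3: Specialization}

Let $K$ be the fraction field of $A$. The space $H_i(\Gamma,V^*(K))$ is finite-dimensional, so it contains a relation
\[\varphi^{a_0}z=\sum_{a_0<a\le a_1}\lambda_a\,\varphi^az,\qquad\lambda_a\in K.\]
Let $c\in H^i(\Gamma,V(K))$ be cuspidal. By lemma \ref{lm-poset} it lifts to $H^i_\Gamma(\Q,\Q^\infty;V(K))$. This relative cohomology involves finitely many orbits of simplices, all with finite stabilizers, so it commutes with filtered colimits of coefficients. After rescaling, we may thus assume that $c$ comes from $H^i_\Gamma(\Q,\Q^\infty;V(A))$. Put $t_a=\langle c,\varphi^az\rangle\in A$. Applying $\varphi^b$ to the relation, we get
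\begin{equation}\label{eq-rec}
t_{a_0+b}=\sum_{a_0<a\le a_1}\lambda_a^{p^b}\,t_{a+b}\qquad(b\ge0).
\end{equation}

Let $w\notin S$ be a place at which the $\lambda_a$ are integral, and whose residue field is so large that (G2) applies to $V$ and to $\Fp$ in degrees at most $i+1$. This excludes only finitely many places. We use bars for reduction modulo $w$, and we put $e=[\kappa_w:\Fp]$. Since $\varphi^e$ is the identity on $V^*(\kappa_w)$, we have
\[\bar t_{ea+b}=\big\langle(F_w^a)^*\bar c,\ \overline{\varphi^bz}\,\big\rangle.\]
By theorem \ref{thm-congr} and (G2), for large $a$ the class $(F_w^a)^*\bar c$ is a sum of products $\alpha\cup\beta$ with $\alpha$ generic. As $\alpha\cap\varphi^bz=0$, the right-hand side is zero. Hence $\bar t_a=0$ for all large $a$, and descending induction with \eqref{eq-rec} gives $\bar t_{a_0}=0$. This holds for infinitely many $w$, so $t_{a_0}=0$.

We have shown that $\varphi^{a_0}z$ is orthogonal to all cuspidal classes of $H^i(\Gamma,V(K))$. So it comes from the equivariant homology of $\T(K)$, and its image in $H_i(\GL_n(k),V^*(k))$ comes from that of $\T(k)$. Frobenius is an automorphism of $\GL_n(k)$, of $\T(k)$ and of $V^*(k)$. Therefore $z$ itself comes from $\T(k)$, and theorem \ref{thm-main} is proved. \qed

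\subsection{Proof of corollary \ref{cor-main}}

By theorem \ref{thm-main} and proposition \ref{pr-induction}, the map from $\T(k)$ to a point induces an isomorphism on equivariant homology with coefficients in $V$. By the Solomon--Tits theorem, the relative groups are $H_{*-n+1}(\GL_n(k),\mathrm{St}_n(k)\otimes V)$. This proves (1).

For (2), let $V$ be a simple rational representation of $\SL_n$. If the centre of $\SL_n(k)$ acts nontrivially, both cohomologies vanish. Otherwise, extend $V$ to $\GL_n$, with central weight $m$ say. Then $m/n\in\mathbb Z[1/p]$, and $V\otimes\det^{-m/n}$ is a perfectly rational extension of $V$ with trivial central character. As in the proof of theorem \ref{thm-main}, restriction to $\SL_n$ does not change its generic cohomology. It does not change its discrete cohomology either, because $k^\times=k^{\times n}$. Since $\GL_n$ is good, so is $\SL_n$. \qed

\end{document}
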